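\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\Fl}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The cohomology ring of period domains over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

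In this paper we determine the $\ell$-adic cohomology of period domains over
finite fields as a ring, with integral coefficients and for every reductive
group. This strengthens the theorem of Orlik \cite{O2}, which describes the
underlying graded representation with rational coefficients.

Let $k=\mathbb F_q$, let $\ell$ be a prime not dividing $q$, and let $G$ be a
connected reductive group over $k$. Period domains depend only on the adjoint
group, so we take $G$ adjoint. Choose a maximal torus and a Borel subgroup
$T\subset B$ over $k$. Let $W$ be the Weyl group of $T$, let $T_0\subset T$ be
the maximal split subtorus, and put $V_0=X_*(T_0)_\R$. We write $\Delta$ for the
set of \emph{relative} simple roots, which is the set of Galois orbits of the
absolute ones, and $r=\#\Delta$. Let $\{\omega_\alpha\}\subset V_0$ be the dual
basis and $S\mapsto S^*$ the opposition involution on subsets of $\Delta$. The
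standard parabolic subgroups are called $P_S$, with $P_\emptyset=B$. We fix an
inner product $(\,,\,)$ on $X_*(T)_\Q$ invariant under $W$ and under the Galois
group.

Let $\mu\in X_*(T)$ be dominant, let $E$ be its field of definition and
$\Gamma_E=\mathrm{Gal}(\overline k/E)$. Let $\Fl=G/P(\mu)$ be the flag variety,
$N$ its dimension, and $\Fl^{ss}\subset\Fl$ the period domain, whose definition
is recalled in \S2. Cohomology is always taken over $\overline k$. Denote by
$W^\mu$ the set of shortest representatives for $W/\mathrm{Stab}(\mu)$. For
$w\in W^\mu$ the closure $X_w$ of $BwP(\mu)/P(\mu)$ has codimension
$d(w)=N-l(w)$, and its class $\sigma_w$ satisfies
$$\sigma_u\sigma_v=\sum_w c_{uv}^w\,\sigma_w,\qquad c_{uv}^w\in\Z_{\geq0}.$$
The group $\Gamma_E$ permutes the $\sigma_w$. We set
$$S_w=\{\alpha\in\Delta;\ (w\mu,\omega_\alpha)>0\}.$$

Let $\cB$ be the vectorial building of $G(k)$, that is, the cone over the Tits
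building. It is the union of the apartments $gV_0$, $g\in G(k)$, where two real
cocharacters are identified if they induce the same filtration on all
representations of $G$. The translates of
$F_S=\sum_{\alpha\in S}\R_{\geq0}\,\omega_\alpha$ are the faces of type $S$.
They are indexed by $(G/P_{\Delta-S})(k)$, and we call their union $\cB_S$.
Every $\lambda\in\cB$ is conjugate to a unique $\lambda^+\in F_\Delta$.
Deleting the coordinates outside $S$ gives an equivariant retraction
$\pi_S:\cB\to\cB_S$. By \cite{Bj} the Borel--Moore homology of $\cB_S$ is free
and concentrated in degree $\#S$. We put
$$\St_S=H^{BM}_{\#S}(\cB_S,\Z).$$
This is the dual of the generalized Steinberg representation
$v^G_{P_{\Delta-S}}$. In particular $\St_\emptyset=\Z$, and $\St_\Delta$ is the
Steinberg module.

Two points of $\cB$ lie in a common apartment, and their sum does not depend on
the choice of this apartment (cf.\ \cite{C}). The resulting addition on $\cB$ is
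continuous and commutative, but not associative. We call $(S,S',S'')$
\emph{admissible} if the map
$$\cB_S\times\cB_{S'}\longrightarrow\cB_{S''},\qquad
(\lambda,\lambda')\longmapsto\pi_{S''}(\lambda+\lambda')$$
vanishes only at $(0,0)$. Being homogeneous, the map is then proper. For
$a\in\St_S$ and $b\in\St_{S'}$ we define
$$a*_{S''}b\in\St_{S''}$$
to be the direct image of $a\times b$. It is zero unless $\#S''=\#S+\#S'$.

\begin{Theorem}\label{main}
If $c_{uv}^w\neq0$, then $(S_u,S_v,S_w)$ is admissible. There is a
$G(k)\times\Gamma_E$-equivariant isomorphism of graded $\Z_\ell$-algebras
$$H^*(\Fl^{ss},\Z_\ell)\cong\bigoplus_{w\in W^\mu}
\St_{S_w}\otimes\Z_\ell(-d(w))\,\sigma_w .$$
Here the summand of $w$ lies in degree $2d(w)-\#S_w$, and the product is
$$(a\,\sigma_u)\cdot(b\,\sigma_v)=\sum_{w}c_{uv}^w\,(a*_{S_w}b)\,\sigma_w .$$
\end{Theorem}

The cohomology is thus torsion free, and reduction modulo $\ell^n$ gives the
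ring with coefficients $\Z/\ell^n$. If we invert $\ell$, forget the product and
apply Poincar\'e duality, we recover \cite[Theorem 1.1]{O2}, where $\Delta-S_w$
is called $I_{[w]}$.

The second theorem lists all the operations $*$ that occur. By the K\"unneth
formula it is enough to consider $k$-simple groups.

\begin{Theorem}\label{table}
Let $G$ be $k$-simple and $c_{uv}^w\neq0$. Then $\#S_w\geq\#S_u+\#S_v$. If
equality holds, we are in one of the following cases.
\begin{itemize}
\item[(a)] One of $S_u,S_v$ is empty and the other is $S_w$. Then $*$ is
multiplication by scalars.
\item[(b)] $S_w=\Delta$ and $S_v^*=\Delta-S_u$. Then
$*:\St_{S_u}\times\St_{S_v}\to\St_\Delta$ is non-degenerate in both variables.
\item[(c)] The relative root system has type $A_r$, and for one of its two linear
numberings $S_u=\{1,\dots,i\}$, $S_v=\{1,\dots,j\}$, $S_w=\{1,\dots,i+j\}$ with
$i,j\geq1$ and $i+j<r$. Then $*$ is the shuffle product of flags described in
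\S5.
\end{itemize}
\end{Theorem}

For $\mu$ in general position the pairings (b) combine to a duality with values
in the Steinberg module. Here $G$ need not be simple.

\begin{Corollary}\label{dual}
Suppose that $(w\mu,\omega_\alpha)\neq0$ for all $w$ and $\alpha$. Then the top
cohomology group of $\Fl^{ss}$ is $H^{2N-r}=\St_\Delta\otimes\Z_\ell(-N)$, and
the cup product $H^i\times H^{2N-r-i}\to H^{2N-r}$ is non-degenerate for all $i$.
\end{Corollary}

For example, let $G=PGL_4$ and $\mu=(2,2,-1,-3)$. Up to Tate twists and
extension of scalars, the non-zero groups are
\begin{gather*}
H^0=\Z,\qquad H^2=\Z^2,\qquad H^3=\St_1\oplus\St_2\oplus\St_3,\\
H^4=\St_{12}\oplus\St_{13}\oplus\St_{23},\qquad H^5=\St_\Delta^2,\qquad
H^7=\St_\Delta .
\end{gather*}
The only non-zero products in positive degrees are the non-degenerate pairings
$H^2\times H^5\to H^7$ and $H^3\times H^4\to H^7$.

We shall in fact determine the whole $\Q_\ell$-homotopy type, and this step does
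not use that $\Fl$ is homogeneous. For the $k$-semistable locus of \emph{any}
smooth projective $G$-variety, Theorem \ref{model} gives an explicit
finite-dimensional model. Corollary \ref{general} then expresses its cohomology
by generalized Steinberg representations. We leave open whether the model is
always formal.

The additive cohomology was computed by Orlik, for $GL_n$ in \cite{O1} and in
general in \cite{O2}, after Kottwitz and Rapoport had found the
Euler--Poincar\'e characteristic (see \cite{DOR}). Versions over local fields
with torsion coefficients are in \cite{O3} and \cite{CDHN}. To our knowledge the
ring was known essentially only for the Drinfeld space, where it is an
Orlik--Solomon algebra \cite{OS}. The use of convexity in the building, due to
Mumford and Totaro, is taken from \cite{O2}. Our model is patterned on those for
arrangements of linear subspaces \cite{DGM}, \cite{Y} and of submanifolds with
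smooth intersections \cite{Z}. These do not apply here, since the intersections
of the unstable Schubert varieties are singular. Splitting a cochain algebra by
weights goes back to Deligne \cite[\S5]{D}; see \cite{CH} for a functorial
version. Lemma \ref{horn} is a form of the Horn inequalities \cite{BS}, and
\S5 uses the link between invariants and open orbits on multiple flag varieties
studied by Popov \cite{P}.

\section{Slopes and convex sets in the building}

In this section and the next, $X$ is a smooth, projective, geometrically
connected variety over a finite extension $E$ of $k$. It carries an action of
$G_E$ and an ample linearized line bundle $\mathcal L$. A power of $\mathcal L$
embeds $X$ into the space of lines of a representation $V$. By a point of $X$ we
mean a $\overline k$-point.

For a real cocharacter $\lambda$, let $f_x(\lambda)$ be the smallest weight of
$\lambda$ that occurs in the line $x$. Up to a positive factor this is
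$-\mu^{\mathcal L}(x,\lambda)$ in the notation of \cite{M}. It depends only on
the filtration of $V$ defined by $\lambda$, so $f_x$ is a function on $\cB$, and
$f_{gx}(g\lambda)=f_x(\lambda)$. On each apartment $f_x$ is a minimum of linear
forms. Hence it is continuous, positively homogeneous, and
\begin{equation}\label{concave}
f_x(\lambda+\lambda')\geq f_x(\lambda)+f_x(\lambda').
\end{equation}
The set $Y_\lambda=\{x\in X;\ f_x(\lambda)>0\}$ is a linear section of $X$. It is
defined over $E$ and stable under $P(\lambda)$. We put
$$X^{ss}=X-\bigcup_{\lambda\in\cB}Y_\lambda .$$
For $X=\Fl$ and the line bundle attached to $\mu$, this is the period domain by a
theorem of Totaro (\cite{T}, \cite[Theorem 2.1]{O2}). In this case we have, up to
a positive constant which we suppress,
\begin{equation}\label{bruhat}
f_x(\lambda)=(w\mu,\lambda)\qquad\text{for }x\in BwP(\mu)/P(\mu),\
\lambda\in F_\Delta .
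\end{equation}
Indeed, $x$ is spanned by an extremal vector of weight $w\mu$ plus terms of
higher weight.

Cut the faces of $F_\Delta$ by the kernels of the weights of $T_0$ on $V$, and
translate by $G(k)$. This decomposes $\cB$ into finitely many relatively open
rational cones, which we call \emph{cells}. The variety $Y_\lambda$ depends only
on the cell of $\lambda$. Choose equivariantly one rational point in each
non-zero cell, and let $\cV$ be the set of these points. Write $\xi\leq\xi'$ if
$\xi$ lies in the closure of the cell of $\xi'$. The chains in $\cV$ form a
simplicial complex $\cT$, in which we include the empty simplex. Its realization
$|\cT|\subset\cB$ meets every ray once. For $O\subset\cB$ let $\cT_O$ be the full
subcomplex on $\cV\cap O$.

We call $C\subset\cB$ \emph{convex} if it is open, a union of cells, and closed
under addition. The empty set is convex, and the only convex set containing $0$
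is $\cB$. Intersections of convex sets are convex. So every $A\subset\cB$ lies
in a smallest convex set $\langle A\rangle$, and we write
$C\vee C'=\langle C\cup C'\rangle$. Put $Y_C=\bigcap_{\lambda\in C}Y_\lambda$, so
that $Y_\emptyset=X$ and $Y_\cB=\emptyset$. By (\ref{concave}) each set
$\{f_x>0\}$ is convex. Therefore
\begin{equation}\label{inter}
Y_{\langle A\rangle}=\bigcap_{\lambda\in A}Y_\lambda,\qquad
Y_{C\vee C'}=Y_C\cap Y_{C'}.
\end{equation}
If $\tau\in\cT$ has smallest vertex $\xi$, then
$\langle\tau\rangle=\langle\xi\rangle$, because convex sets are open.

\begin{Lemma}\label{contr}
Let $O\subset\cB-\{0\}$ be an open union of cells. Then $|\cT_O|\subset O$ is a
homotopy equivalence. If $O$ is convex and not empty, then $\cT_O$ is
contractible.
\end{Lemma}

\proof The interior of a simplex lies in the cell of its largest vertex. As $O$
is open, this interior lies in $O$ if and only if some vertex does. So
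$O\cap|\cT|$ is the open star of the full subcomplex $\cT_O$, and it retracts by
deformation onto $|\cT_O|$. If $O$ is convex and $\lambda_0\in O$, then
$(\lambda,t)\mapsto(1-t)\lambda+t\lambda_0$ contracts $O$. \qed

Let $I_\lambda\subset H^*(X,\Q_\ell)$ be the image of
$H^*_{Y_\lambda}(X,\Q_\ell)$. It is an ideal. The connected group $G$ acts
trivially on $H^*(X,\Q_\ell)$, so $I_\lambda$ depends only on $\lambda^+$.

\begin{Lemma}\label{pure}
The space $H^i_{Y_\lambda}(X,\Q_\ell)$ is pure of weight $i$ and injects into
$H^i(X,\Q_\ell)$.
\end{Lemma}

\proof We may assume that $\lambda$ is an integral cocharacter. By \cite{BB}, $X$
has a filtration by closed subsets whose strata are the attracting sets of the
components of $X^\lambda$. These strata are bundles of affine spaces over smooth
projective varieties, so their groups $H^i_c$ are pure of weight $i$ by
\cite{D}. The function $x\mapsto f_x(\lambda)$ is constant on each stratum.
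Hence $Y_\lambda$ and its complement are unions of strata, and their groups
$H^i_c$ are pure of weight $i$ as well. It follows that
$H^i(X)\to H^i(Y_\lambda)$ is surjective. Now dualize. \qed

\section{A multiplicative fundamental complex}

Let $\Lambda$ be the exterior algebra over $\Z$ on generators $e_\xi$,
$\xi\in\cV$, of degree $-1$, with differential $de_\xi=1$. It has a basis $e_A$,
$A\subset\cV$, and it is the augmented chain complex of the full simplex on
$\cV$.

A \emph{system} $D$ assigns to each convex set $C$ a complex $D(C)$, and to each
inclusion $C\subset C'$ functorially a map $D(C')\to D(C)$. We require
$D(\cB)=0$. A system gives total complexes
$$K_\cT(D)=\bigoplus_{\tau\in\cT}D(\langle\tau\rangle)\,e_\tau\ \subset\
K(D)=\bigoplus_{A\subset\cV}D(\langle A\rangle)\,e_A .$$
We call $D$ \emph{multiplicative} if it has natural products
$D(C)\otimes D(C')\to D(C\vee C')$ which are associative and graded commutative,
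with a unit in $D(\emptyset)$. Then $K(D)$ is a commutative differential graded
algebra (cdga). The subcomplex $K_\cT(D)$ is not a subalgebra, but it computes
the cohomology.

\begin{Lemma}\label{compare}
The inclusion $K_\cT(D)\subset K(D)$ is a quasi-isomorphism. Consequently, if a
morphism of systems is a quasi-isomorphism on all $\langle\tau\rangle$,
$\tau\in\cT$, then it induces a quasi-isomorphism on $K$.
\end{Lemma}

\proof Let $C\neq\cB$ be convex. Consider the chain complex of the full simplex
on $\cV\cap C$ relative to $\cT_C$. It is acyclic by Lemma \ref{contr}, and it
has the basis $e_A$ with $A\notin\cT$ and $\langle A\rangle\subset C$. Filter it
by the value of $\langle A\rangle$. The graded pieces are complexes $Q_{C'}$,
$C'\subset C$, where $Q_{C'}$ has the basis $e_A$ with $A\notin\cT$ and
$\langle A\rangle=C'$. By induction on $C$, every $Q_C$ with $C\neq\cB$ is
acyclic, hence contractible. The quotient $K(D)/K_\cT(D)$ has a finite filtration
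with graded pieces $D(C)\otimes Q_C$, so it is acyclic. \qed

Let $I(C)$ be the image of $H^*_{Y_C}(X,\Q_\ell)$ in $H^*(X,\Q_\ell)$. Let $J(C)$
be the sum of all products
$$I_{\xi_1}\cdots I_{\xi_m}\qquad\text{with }m\geq0,\ \xi_i\in\cV,\
C\subset\langle\xi_1,\dots,\xi_m\rangle ,$$
the empty product being $H^*(X,\Q_\ell)$. By (\ref{inter}), $J\subset I$ are
multiplicative systems with zero differential. They agree on
$\langle\tau\rangle$ for $\tau\in\cT$. We write $I_\tau$ for the common value,
and we define
$$\cM=K(J)=\bigoplus_{A\subset\cV}J(\langle A\rangle)\,e_A\ \subset\
H^*(X,\Q_\ell)\otimes\Lambda .$$
This cdga involves only the building with its cells, the ring $H^*(X,\Q_\ell)$,
and the ideals $I_\xi$. It does not require any knowledge of the intersections of
the $Y_\xi$.

We recall the cochain algebra of an open subset $U\subset X$ over $\overline k$.
Take the cosimplicial Godement resolution of the \'etale sheaf $\Z/\ell^n$,
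formed with the closed points. Let $\cG^\bullet(U)$ be the limit over $n$ of its
sections on $U$. This is a cosimplicial commutative ring which computes
$H^*(U,\Z_\ell)$ with its cup product. Each $\cG^j(U)$ is a product
$\prod_{x\in U}\cG^j_x$. The Thom--Sullivan functor \cite{N} turns a cosimplicial
commutative $\Q$-algebra into a cdga which is naturally quasi-isomorphic to its
cochain complex. Applied to $\cG^\bullet(U)\otimes\Q$, it gives a cdga $R(U)$.
Its quasi-isomorphism class is the $\Q_\ell$-homotopy type of $U$. Let
$\phi\in\Gamma_E$ be the geometric Frobenius.

\begin{Theorem}\label{model}
The algebras $R(X^{ss})$ and $\cM$ are connected by a chain of quasi-isomorphisms
of cdgas which commute with $G(k)$ and $\phi$.
\end{Theorem}

\proof Let $\cG^\bullet_C\subset\cG^\bullet(X)$ be the ideal of sections
supported on $Y_C$, and let $D_0(C)\subset R(X)$ be the result of applying the
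Thom--Sullivan functor to $\cG^\bullet_C\otimes\Q$. By (\ref{inter}), $D_0$ is a
multiplicative system. Its cohomology is $H^*_{Y_C}(X,\Q_\ell)$. Restriction to
$X^{ss}$ on the summand $A=\emptyset$, together with the zero map on the other
summands, defines a morphism of cdgas
$$K(D_0)\longrightarrow R(X^{ss}).$$
For fixed $j$ the complex $\bigoplus_A\cG^j_{\langle A\rangle}e_A$ is the product
over $x\in X$ of $\cG^j_x$ tensored with the augmented chain complex of the
simplex $\{\xi;\ x\in Y_\xi\}$. This simplex is empty exactly for
$x\in X^{ss}$. So the complex is a resolution of $\cG^j(X^{ss})$, and our
morphism is a quasi-isomorphism.

Next we split $D_0$ by weights. For $m\geq0$ let $\cE_m$ be the space of
sequences $\Z\to\Q_\ell$ which over $\overline\Q_\ell$ are linear combinations of
sequences $n\mapsto n^ja^n$, with $a$ a Weil number of weight $m$ relative to
$E$. Then $\cE_m\cE_{m'}\subset\cE_{m+m'}$. Let $\theta$ be the shift,
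$(\theta s)(n)=s(n+1)$. For a complex $D$ with finite-dimensional cohomology and
an automorphism $\phi$, put $\Phi=\phi\otimes\theta^{-1}$ and
$$D^{(m)}=\{y\in D\otimes\cE_m\otimes\Q_\ell[t,dt];\
y|_{t=1}=\Phi(y|_{t=0})\}.$$
This complex is the homotopy fibre of $1-\Phi$ on $D\otimes\cE_m$. For every
$b\neq0$ the operator $\theta-b$ is surjective on
$\cE_m\otimes\overline\Q_\ell$. Triangularizing $\phi$, we see that $1-\Phi$ is
surjective on $H^i(D)\otimes\cE_m$. Its kernel consists of the sequences
$n\mapsto\phi^nh$, with $h$ in the weight $m$ part of $H^i(D)$. Hence evaluation
at $t=0$, $n=0$ is a map $D^{(m)}\to D$ which identifies $H^i(D^{(m)})$ with this
weight $m$ part. The construction is functorial and compatible with products.

Using the canonical truncation, we get a multiplicative system
$$D_1(C)=\bigoplus_{m\geq0}\tau_{\leq m}\,D_0(C)^{(m)} .$$
Evaluation gives a morphism $D_1\to D_0$. The maps
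$$\tau_{\leq m}D_0(C)^{(m)}\longrightarrow H^m(D_0(C)^{(m)})[-m]
\longrightarrow H^m_{Y_C}(X,\Q_\ell)[-m]\longrightarrow I(C)$$
give a morphism $D_1\to I$. Both are multiplicative. For $C=\langle\tau\rangle$
the variety $Y_C$ is $X$ or some $Y_\xi$. So on these $C$ both morphisms are
quasi-isomorphisms, by the purity of $H^*(X)$ and Lemma \ref{pure}. By Lemma
\ref{compare}, all arrows in
$$R(X^{ss})\longleftarrow K(D_0)\longleftarrow K(D_1)\longrightarrow K(I)
\longleftarrow K(J)=\cM$$
are quasi-isomorphisms. They are equivariant by construction. \qed

The first paragraph of the proof and Lemma \ref{compare} apply equally to the
integral system $\cG^\bullet_C$. Filtering $K_\cT$ by $\#\tau$, we obtain a
spectral sequence
\begin{equation}\label{ss}
E_1^{-s,i}=\bigoplus_{\tau\in\cT,\ \#\tau=s}
H^i_{Y_{\langle\tau\rangle}}(X,\Z_\ell)\ \Longrightarrow\
H^{i-s}(X^{ss},\Z_\ell).
\end{equation}
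After tensoring with $\Q$, the $E_1$-term is $K_\cT(I)$ and the $i$-th row is
pure of weight $i$. So rationally the sequence degenerates at $E_2$ and induces
the weight filtration. The morphisms $D_0\leftarrow D_1\to I$ respect the
filtration of $K_\cT$. Therefore the isomorphism
$H^*(X^{ss},\Q_\ell)\cong H^*(K_\cT(I))$ of Theorem \ref{model} is the one given
by (\ref{ss}) and the decomposition into weight spaces.

Let $S(\tau)$ be the type of the smallest face of $\cB$ containing $\tau$. For
$S\subset\Delta$ let $\cM_S$ be the complex $\bigoplus I_\tau e_\tau$, where the
sum runs over the simplices $\tau\subset F_\Delta$ with $S(\tau)\supset S$, and
all other simplices are omitted from the differential. The following consequence
is proved like the formulas for the homology of Coxeter group actions in
\cite{Da}.

\begin{Corollary}\label{general}
As graded $G(k)\times\Gamma_E$-modules, with $G(k)$ acting trivially on $\cM_S$,
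$$H^*(X^{ss},\Q_\ell)\cong\bigoplus_{S\subset\Delta}\St_S\otimes H^*(\cM_S).$$
\end{Corollary}

\proof Let $M_S$ be the $\Q_\ell$-vector space on the faces of type $S$, with the
natural maps $M_{S'}\to M_S$ for $S\subset S'$. Then
$K_\cT(I)=\bigoplus_{\tau\subset F_\Delta}M_{S(\tau)}\otimes I_\tau e_\tau$. Up to
signs, the map $M_{S'}\to\varprojlim_{S\subsetneq S'}M_S$ is the boundary map from
the top chains of $\cB_{S'}$ to the cycles one degree lower. So it is surjective
with kernel $\St_{S'}\otimes\Q_\ell$. By Maschke's theorem and induction on
$\#S'$, we get isomorphisms
$M_{S'}\cong\bigoplus_{S\subset S'}\St_S\otimes\Q_\ell$ under which the natural
maps become projections. Hence $K_\cT(I)\cong\bigoplus_S\St_S\otimes\cM_S$. \qed

\section{The proof of Theorem \ref{main}}

From now on $X=\Fl$. For $w\in W^\mu$ put
$$\Sigma_w=\{\lambda\in\cB;\ (w\mu,\lambda^+)>0\},\qquad\cT_w=\cT_{\Sigma_w}.$$
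By (\ref{bruhat}), $\Sigma_w$ is an open union of cells, and $Y_\lambda$ is a
translate of the union of the Schubert cells with $\lambda\in\Sigma_w$. Thus
$H^*_{Y_\lambda}(\Fl,\Z_\ell)$ is the free submodule of $H^*(\Fl,\Z_\ell)$ spanned
by the $\sigma_w$ with $\lambda\in\Sigma_w$.

Shrinking the coordinates of $\lambda$ outside $S_w$ does not decrease
$(w\mu,\lambda^+)$. So $\pi_{S_w}$ is a deformation retraction of $\Sigma_w$ onto
$\cB_{S_w}-\{0\}$. Write $\Ch$ for the augmented chain complex, a simplex with
$s$ vertices being placed in degree $-s$. By Lemma \ref{contr}, the homology of
$\Ch(\cT_w)$ is $\St_{S_w}$, placed in degree $-\#S_w$. The $E_1$-term of
(\ref{ss}) is $\bigoplus_w\Ch(\cT_w)\otimes\Z_\ell(-d(w))\,\sigma_w$. Hence
\begin{equation}\label{E2}
E_2=\bigoplus_{w\in W^\mu}\St_{S_w}\otimes\Z_\ell(-d(w))\,\sigma_w ,
\end{equation}
with the summand of $w$ in position $(-\#S_w,2d(w))$. Theorem \ref{model} gives
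an equivariant isomorphism
$$\Psi:H^*(\Fl^{ss},\Q_\ell)\longrightarrow E_2\otimes\Q .$$
We first compute the product in terms of $\Psi$. Then we show that $\Psi$
respects the lattices.

\begin{Lemma}\label{horn}
Let $c_{uv}^w\neq0$, $\tau\in\cT_u$ and $\tau'\in\cT_v$, where the simplices may
be empty. Then $\langle\tau\cup\tau'\rangle\subset\Sigma_w$. In particular
$(S_u,S_v,S_w)$ is admissible.
\end{Lemma}

\proof We have $\sigma_u\in I_\tau$ and $\sigma_v\in I_{\tau'}$. By
(\ref{inter}), $\sigma_u\sigma_v$ lies in $I_\lambda$ for every
$\lambda\in\langle\tau\cup\tau'\rangle$. As $I_\lambda$ is spanned by Schubert
classes, it contains $\sigma_w$. This means $\lambda\in\Sigma_w$.

A non-zero point of $\cB_{S_u}$ lies in the cell of a vertex of $\cT_u$, and
likewise for $v$. So the sum of a non-zero pair in $\cB_{S_u}\times\cB_{S_v}$
lies in $\Sigma_w$, where $\pi_{S_w}$ does not vanish. \qed

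\begin{Proposition}\label{product}
The map $\Psi$ transforms the cup product into the product of Theorem \ref{main}.
\end{Proposition}

\proof Consider the system $I'(C)=\bigcap_{\lambda\in C}I_\lambda$. It contains
$J$ and agrees with it on the sets $\langle\tau\rangle$. Let $\cK_w$ be the
simplicial complex of all $A\subset\cV$ with $\langle A\rangle\subset\Sigma_w$.
Omitting Tate twists, we have
$$K_\cT(I')=\bigoplus_w\Ch(\cT_w)\otimes\Q_\ell\,\sigma_w\ \subset\ \cM\ \subset\
K(I')=\bigoplus_w\Ch(\cK_w)\otimes\Q_\ell\,\sigma_w .$$
Both inclusions are quasi-isomorphisms by Lemma \ref{compare}.

Number the vertices $\xi_1,\xi_2,\dots$ and define a continuous map from the full
simplex on $\cV$ to $\cB$ by
$$\rho(t_1,t_2,t_3,\dots)=(\cdots((t_1\xi_1+t_2\xi_2)+t_3\xi_3)+\cdots).$$
It sends the simplex $A$ into $\langle A\rangle$, so it maps $|\cK_w|$ to
$\Sigma_w$. On $|\cT_w|$ it is the inclusion. Therefore the identification of the
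homology of $\Ch(\cK_w)\otimes\Q_\ell$ with $\St_{S_w}\otimes\Q_\ell$ is induced
by $\pi_{S_w}\circ\rho$.

Represent $a\in\St_{S_u}$ and $b\in\St_{S_v}$ by cycles of $\cT_u$ and $\cT_v$
supported in $\cB_{S_u}$ and $\cB_{S_v}$. In $\cM$ we have
$$(a\,\sigma_u)(b\,\sigma_v)=\sum_wc_{uv}^w\,(ab)\,\sigma_w,$$
where $ab$ is the product in $\Lambda$. Let $c_{uv}^w\neq0$. By Lemma \ref{horn}
the inclusions of $\cT_u$ and $\cT_v$ define a simplicial map $\iota$ from their
join to $\cK_w$, and $ab$ is the image of the join of the cycles $a$ and $b$.
Compare $\rho\circ\iota$ with the map
$$\iota':(\lambda,\lambda',t)\longmapsto(1-t)\lambda+t\lambda'$$
on the join. Both send the join of $\tau$ and $\tau'$ into the convex set
$\langle\tau\cup\tau'\rangle\subset\Sigma_w$. So
$(1-s)\,\rho\circ\iota+s\,\iota'$, $0\leq s\leq1$, is a homotopy of maps to
$\Sigma_w$. The cone over a join is the product of the cones. Under this
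identification $\iota'$ becomes the addition and the join of $a$ and $b$ becomes
$a\times b$. Hence the class of $ab$ is $a*_{S_w}b$. \qed

The integral statement needs a separate argument, since Frobenius eigenvalues of
different weights may be congruent modulo $\ell$.

\begin{Proposition}\label{split}
The module $H^n(\Fl^{ss},\Z_\ell)$ is torsion free, and it is the direct sum of
its intersections with the weight spaces of $H^n(\Fl^{ss},\Q_\ell)$.
\end{Proposition}

\proof The term (\ref{E2}) is torsion free and the higher differentials vanish
rationally. So they vanish, and the abutment is torsion free. By Poincar\'e
duality it remains to prove the second assertion for $H^n_c(\Fl^{ss},\Z_\ell)$.

For a face $F$ of $\cB$ let $Y_F$ be the intersection of the $Y_\lambda$, with
$\lambda$ running over the rays of $F$. For $F=\{0\}$ this is $\Fl$. Let
$\mathcal P^\bullet$ be the complex which has in degree $p$ the sum of the
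constant sheaves $\Z_\ell$ on the $Y_F$ with $\dim F=p$. Its differential is the
alternating sum of the restriction maps. By \cite[Theorem 3.2]{O2},
$\mathcal P^\bullet$ is a resolution of the extension by zero of $\Z_\ell$ from
$\Fl^{ss}$. If $F$ has type $S'$, then $Y_F$ is a translate of the union of the
Schubert cells with $S'\subset S_w$. So in the resulting spectral sequence $w$
contributes the cochain complex of $\cB_{S_w}$ to the row $2l(w)$, and
$${}'E_2=\bigoplus_w\St_{S_w}^\vee\otimes\Z_\ell(-l(w)),$$
with the summand of $w$ in position $(\#S_w,2l(w))$. This sequence degenerates
too, and it induces the weight filtration on $H_c^*(\Fl^{ss},\Z_\ell)$.

Fix $w$ and write $S=S_w$, $s=\#S$, $l=l(w)$. We shall construct a map
$$\vartheta_w:H_c^{2l+s}(\Fl^{ss},\Z_\ell)\longrightarrow
\St_S^\vee\otimes\Z_\ell(-l)$$
which commutes with a power of $\phi$ and induces on ${}'E_2^{s,2l}$ the
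projection onto the summand of $w$. The sum of the $\vartheta_w$ is then an
isomorphism on the graded pieces of the weight filtration. So it is an
isomorphism onto a direct sum of pure lattices, which is what we want.

For a face $F\subset\cB_S$ let $Z_F\subset G/B$ be the variety of Borel subgroups
contained in the parabolic subgroup of $F$. Form the complex
$\mathcal Q^\bullet$ on $G/B$ from the $Z_F$, $F\subset\cB_S$, in the same way as
$\mathcal P^\bullet$. For $y\in W$ let $\supp(y)\subset\Delta$ be the set of
orbits of simple reflections which occur in a reduced expression of $y$. The cell
$ByB/B$ lies in $Z_{F_{S'}}$ if and only if $S'\cap\supp(y)=\emptyset$. Thus $y$
contributes the cochain complex of $\cB_{S-\supp(y)}$ to the spectral sequence of
$\mathcal Q^\bullet$. Its contribution to $E_2$ lies in total degree
$$2l(y)+\#(S-\supp(y))\geq s+l(y).$$
Only $y=1$ contributes in degrees $\leq s$, and it lies in the bottom row. Hence
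$$H^s(G/B,\mathcal Q^\bullet)=\St_S^\vee\otimes\Z_\ell .$$

Now let $\widetilde X=\{(gB,x);\ x\in gX_w\}$, with projections $p$ to $G/B$ and
$p'$ to $\Fl$. The map $p$ is a locally trivial fibration with fibre $X_w$. For
$S'\subset S$ the variety $Y_{F_{S'}}$ contains $X_w$ and is stable under
$P_{\Delta-S'}$. Therefore $p^{-1}(Z_F)\subset p'^{-1}(Y_F)$ for all
$F\subset\cB_S$. Restriction defines a map
$p'^*\mathcal P^\bullet\to p^*\mathcal Q^\bullet$, which we take to be zero on
the faces outside $\cB_S$. We compose it with the projection formula and with the
trace map $Rp_*\Z_\ell\to\Z_\ell(-l)[-2l]$ of the proper flat morphism $p$
\cite[XVIII, 2.9]{SGA}. This gives a map of filtered complexes
$$R\Gamma(\Fl,\mathcal P^\bullet)\longrightarrow
R\Gamma(G/B,\mathcal Q^\bullet)(-l)[-2l].$$
On $E_1$-terms, the map $H^{2l}(Y_F)\to H^0(Z_F)(-l)$ is evaluation on the cycle
$gX_w$ with $gB\in Z_F$. This is the projection onto the component of $w$. All
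these maps are defined over a finite extension of $E$. Taking cohomology in
degree $2l+s$ gives $\vartheta_w$. \qed

\noindent{\bf Proof of Theorem \ref{main}:} Admissibility is part of Lemma
\ref{horn}. The graded pieces of the weight filtration on
$H^*(\Fl^{ss},\Z_\ell)$ are given by (\ref{E2}). By Proposition \ref{split} each
of them is the isomorphic image of the corresponding pure sublattice. So $\Psi$
maps $H^*(\Fl^{ss},\Z_\ell)$ onto $E_2$. It commutes with $G(k)$ and $\phi$, hence
with $\Gamma_E$ by continuity. It is multiplicative by Proposition
\ref{product}. \qed

\section{The proof of Theorem \ref{table}}

Until the final step $G$ need not be simple. We begin with the pairing of case
(b). If $S'^*=\Delta-S$, then no non-zero point of $\cB_S$ is opposite to a point
of $\cB_{S'}$, so $(S,S',\Delta)$ is admissible.

\begin{Lemma}\label{pairing}
If $S'^*=\Delta-S$, then $*:\St_S\times\St_{S'}\to\St_\Delta$ is non-degenerate in
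both variables, also after tensoring with $\Z_\ell$.
\end{Lemma}

\proof By symmetry it suffices to treat the first variable. Let $a\neq0$. After
translation we may assume that the coefficient $a_0$ of $F_S$ in $a$ is not zero.
Let $\Omega\subset V_0$ be the union of the translates of $F_{\Delta-S}$ under the
stabilizer of $F_S$ in the relative Weyl group. It projects homeomorphically onto
$V_0/\R F_S$, since its image is the Coxeter fan of that stabilizer. So
$-\Omega\subset\cB_{S'}$ has a fundamental class $b\in\St_{S'}$.

Let $\nu$ be an interior point of $F_S$. Suppose that $\lambda+\lambda'=\nu$ with
$\lambda\in\cB_S$ and $\lambda'\in-\Omega$. An apartment containing $\lambda$ and
$\lambda'$ contains $\nu$. Some $g\in G(k)$ maps it onto $V_0$ and fixes $\nu$ and
$\lambda'$. Then $g\lambda=\nu-\lambda'$ lies in $\cB_S$, which forces
$\lambda'=0$. Thus $(\nu,0)$ is the only preimage of $\nu$ in
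$\cB_S\times(-\Omega)$. Near this point the addition is a homeomorphism onto a
neighbourhood of $\nu$ in $V_0$. As the addition is proper on
$\cB_S\times(-\Omega)$, the coefficient of $F_\Delta$ in $a*b$ is $\pm a_0$. \qed

For $w\in W^\mu$ let $\sigma_{w^\vee}$ be the Schubert class dual to $\sigma_w$.
Then $w^\vee\mu=w_0w\mu$, where $w_0$ is the longest element of $W$. Hence
\begin{equation}\label{opp}
(w^\vee\mu,\omega_\alpha)=-(w\mu,\omega_{\alpha^*}).
\end{equation}
Fix $u,v,w$ with $c_{uv}^w\neq0$ and put
$$S_1=S_u,\qquad S_2=S_v,\qquad S_3=(\Delta-S_w)^*,\qquad s_i=\#S_i .$$
Since $\sigma_u\sigma_v\sigma_{w^\vee}\neq0$, any translates of $X_u$, $X_v$ and
$X_{w^\vee}$ have a common point.

By \cite[Th\'eor\`eme 7.2]{BT} there is a split semisimple subgroup $H\subset G$
with maximal torus $T_0$ whose roots are the non-multipliable relative roots of
$G$. Its Weyl group is the relative Weyl group of $G$, and we identify its simple
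roots with $\Delta$. We regard $H$ as a group over $\overline k$, with vectorial
building $\cB_H$. The functions $f_x$ are defined on $\cB_H$ and satisfy
(\ref{concave}). The inner product of two points of $\cB_H$ is computed in a
common apartment. Let $Q_i\subset H$ be the stabilizer of $F_{S_i}$, and put
$$Z=H/Q_1\times H/Q_2\times H/Q_3 .$$

\begin{Lemma}\label{nodiv}
The variety $Z$ contains no $H$-stable divisor.
\end{Lemma}

\proof Suppose that there is one. A multiple of it is the zero locus of an
invariant section of a linearized line bundle. This bundle is given by dominant
characters of the $Q_i$, which correspond under the inner product to points
$\nu_i\in F_{S_i}$. As $H/Q_3$ is homogeneous, $\nu_1$ and $\nu_2$ are not both
zero. Let $(h_iQ_i)_i$ be a point where the section does not vanish. The slope of
$h_iQ_i$ with respect to $\eta\in\cB_H$ is $-(\eta,h_i\nu_i)$. So the easy half of
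the Hilbert--Mumford criterion gives
\begin{equation}\label{HM}
\sum_i(\eta,h_i\nu_i)\leq0\qquad\text{for all }\eta\in\cB_H .
\end{equation}

Choose $x\in h_1X_u\cap h_2X_v\cap h_3X_{w^\vee}$. Conditions of the form
$f_x(\lambda)\geq c$ are closed in $x$. Hence (\ref{bruhat}) and (\ref{opp}) give
$$\sum_if_x(h_i\nu_i)\geq(u\mu,\nu_1)+(v\mu,\nu_2)+(w^\vee\mu,\nu_3)>0 .$$
We now argue as in \cite{K}. Up to translation, $f_x$ has only finitely many
restrictions to apartments. So it attains a positive maximum on the unit sphere
of $\cB_H$, say at $\eta$. For $\lambda\in\cB_H$ and $\epsilon>0$ we have
$$f_x(\eta)+\epsilon f_x(\lambda)\leq f_x(\eta+\epsilon\lambda)\leq
f_x(\eta)\,\|\eta+\epsilon\lambda\| .$$
Letting $\epsilon$ tend to $0$, we get $f_x(\lambda)\leq f_x(\eta)(\eta,\lambda)$.
Taking $\lambda=h_i\nu_i$ and summing over $i$ contradicts (\ref{HM}). \qed

We say that a root is positive on a face if it is positive on its interior.

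\begin{Proposition}\label{faces}
We have $s_1+s_2+s_3\leq r$. In the case of equality there are faces
$F_i\subset V_0$ of type $S_i$ such that $V_0$ is the direct sum of their spans
and no root of $H$ is positive on two of them.
\end{Proposition}

\proof A non-constant invariant rational function on $Z$ would have an $H$-stable
polar divisor. So by Lemma \ref{nodiv} and Rosenlicht's theorem $H$ has a dense
orbit. By the same lemma its complement has codimension at least $2$. Let
$(Q_1',Q_2',Q_3')$ be a point of this orbit, viewed as a triple of parabolic
subgroups, and let $T'$ be a maximal torus of their intersection. We claim that
the restriction map
$$X^*(Q_1')\oplus X^*(Q_2')\oplus X^*(Q_3')\longrightarrow X^*(T')$$
is injective. An element of the kernel defines a character of the
scheme-theoretic stabilizer which is trivial on its reduced identity component,
and so has finite order. Hence a power of the associated line bundle on $Z$ is
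trivial on the dense orbit, and therefore on $Z$. As $H$ is semisimple, the
element is zero. The claim gives $s_1+s_2+s_3\leq\dim T'\leq r$.

In the case of equality we may assume that $T'=T_0$. The $Q_i'$ then belong to
faces $F_i\subset V_0$, whose spans are independent by the claim. The dimension
of $Z$ is the sum over $i$ of the number of roots negative on $F_i$. The
dimension of the orbit is the number of roots negative on at least one $F_i$.
These dimensions agree, so no root is negative on two of the faces. Replacing
each root by its negative gives the assertion. \qed

\noindent{\bf Proof of Theorem \ref{table}:} As $s_3=r-\#S_w$, the inequality is
Proposition \ref{faces}. Assume equality. If $S_u=\emptyset$, admissibility gives
$S_v\subset S_w$, so $S_v=S_w$ and we are in case (a). The same applies if
$S_v=\emptyset$. If $S_w=\Delta$, admissibility gives $S_u\cap S_v^*=\emptyset$,
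and we are in case (b) by Lemma \ref{pairing}. So let all $S_i$ be non-empty, and
choose faces $F_i$ as in Proposition \ref{faces}. The Dynkin diagram $\Delta$ is a
tree, since $G$ is $k$-simple.

Let $\{i,j,m\}=\{1,2,3\}$. No root is positive on both $F_i$ and $F_j$, so some
Weyl chamber contains $F_i$ and $-F_j$. After applying an element of the Weyl
group, we have $F_i=F_{S_i}$ and $-F_j=F_{S_j^*}$. The spans are independent, so
$$S_i\cap S_j^*=\emptyset,$$
and $\Theta=\Delta-S_i-S_j^*$ has $s_m>0$ elements. A root in $\Theta$ vanishes on
$F_i$ and $F_j$, hence not on $F_m$. On the other hand, a root which is positive
on $F_i$ and negative on $F_j$ must vanish on $F_m$.

Let $\Pi\subset\Delta$ be connected and meet both $S_i$ and $S_j^*$. The sum
$\beta_\Pi$ of its elements is a root, positive on $F_i$ and negative on $F_j$.
The same holds for its image under the reflection in any $\alpha\in\Theta$. Both
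roots vanish on $F_m$ and $\alpha$ does not. Therefore
\begin{equation}\label{orth}
(\beta_\Pi,\alpha)=0\qquad\text{for all }\alpha\in\Theta .
\end{equation}
In particular, no node of $\Theta$ outside $\Pi$ is adjacent to $\Pi$. Enlarging
$\Pi$ one node at a time up to $\Delta$, we conclude that $\Theta\subset\Pi$. Now
take for $\Pi$ a shortest path from $S_i$ to $S_j^*$. Its interior is then exactly
$\Theta$. No node $\alpha'\notin\Pi$ is adjacent to $\Theta$, because (\ref{orth})
holds for both $\Pi$ and $\Pi\cup\{\alpha'\}$. So $\Theta$ is a chain without
branch nodes, and $\Delta-\Theta$ has two components. These are $S_i$ and
$S_j^*$, as no path between these sets avoids $\Theta$. In particular
$\Delta-S_i$ is connected, and this holds for every $i$.

If the opposition involution were trivial, then $S_1,S_2,S_3$ would partition
$\Delta$ and $\Theta$ would be $S_m$. But $\Delta-S_m$ is connected and
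$\Delta-\Theta$ is not. So the diagram has type $A_r$, $D_r$ or $E_6$. A branch
node is fixed by the involution and never lies in $\Theta$. It would therefore
lie in $S_i\cup S_j$ for every pair $i\neq j$, hence in two of the three sets.
This contradicts $S_i\cap S_j^*=\emptyset$. So the type is $A_r$, and $S_i$ and
$S_j^*$ are segments at opposite ends of the diagram. Thus $S_1,S_2,S_3$ begin at
the same end, and we are in case (c).

It remains to describe $*$ in this case. Since $r\geq3$, the building is that of
$PGL_{r+1}(k')$ for a finite extension $k'$ of $k$. A face of type
$\{1,\dots,i\}$ is a flag $U_1\subset\dots\subset U_i$ in $k'^{\,r+1}$ with
$\dim U_a=a$. We orient it by the order of its rays and put $U_0=0$. Let
$U'_\bullet$ be a face of type $\{1,\dots,j\}$, and choose a basis adapted to both
flags. In the corresponding apartment the ray of a coordinate subspace is spanned
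by its indicator vector. If $U_i\cap U'_j\neq0$, the sum of the two faces has
dimension less than $i+j$ and contributes nothing. Otherwise the sum is the cone
$$x_1\geq\dots\geq x_i\geq0,\qquad y_1\geq\dots\geq y_j\geq0,$$
the remaining coordinates being zero. It is the union of the faces of type $S_w$
obtained by shuffling the two chains of inequalities. Hence $*$ is the
restriction to cycles of the \emph{shuffle product}
$$[U_\bullet]*[U'_\bullet]=
\begin{cases}
\displaystyle\sum_\gamma\mathrm{sgn}(\gamma)\,
[(U_a\oplus U'_b)_{(a,b)\in\gamma}]&\text{if }U_i\cap U'_j=0,\\[2mm]
0&\text{otherwise.}
\end{cases}$$
Here $\gamma$ runs over the monotone lattice paths from $(0,0)$ to $(i,j)$, and
$\mathrm{sgn}(\gamma)$ is the sign of the corresponding shuffle. \qed

\noindent{\bf Proof of Corollary \ref{dual}:} The hypothesis gives
$(\mu,\omega_\alpha)>0$ for all $\alpha$. If $\alpha\notin\supp(w)$, then $w$
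fixes $\omega_\alpha$, so $\alpha\in S_w$. Thus $\#S_w\geq r-l(w)$, and the
summand of $w$ lies in degree at most $2N-r-l(w)$. This proves the assertion on
the top degree, which is occupied by $w=1$ alone.

By (\ref{opp}) and the hypothesis, $S_{w^\vee}^*=\Delta-S_w$. So the degrees of
the summands of $w$ and $w^\vee$ add up to $2N-r$. We have $c_{uv}^1=1$ for
$v=u^\vee$ and $c_{uv}^1=0$ otherwise. By Theorem \ref{main}, the cup product into
$H^{2N-r}$ is therefore the orthogonal sum of the pairings
$\St_{S_w}\times\St_{S_{w^\vee}}\to\St_\Delta$. These are non-degenerate by Lemma
\ref{pairing}. \qed

\end{document}
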